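\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{Prime-regular quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is called prime-regular if its genus represents infinitely many primes and the form itself represents all of them.
We prove that there are only finitely many minimal prime-regular forms, all ranks taken together, and we determine the prime-regular ternary forms up to finitely many classes.
The same holds for the primes in any arithmetic progression, with bounds that are polynomial in the modulus.
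The proofs use the recently obtained zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
By a quadratic form we mean a positive definite homogeneous quadratic polynomial with integer coefficients.
An integer that is represented by the genus of a form $f$ but not by $f$ is an \textit{exception} of $f$, and a form without exceptions is \textit{regular}.
Regular forms were introduced by Dickson \cite{Di}.
Watson \cite{W1} showed that the primitive regular ternary forms fall into finitely many classes, and in \cite{W2} that a primitive ternary form of large discriminant $D$ has at least $D^{1-\epsilon}$ exceptions.
Jagy, Kaplansky and Schiemann \cite{JKS} bounded the number of these classes by 913.
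The finiteness theorem was extended by Chan and Oh \cite{CO}, in an effective form, to ternary forms with a bounded number of exceptions, and by Oh \cite{Oh} to ternary forms that are regular on an arithmetic progression.
It fails in rank four, by examples of Earnest \cite{E2}.
Kim and Oh \cite{KO} call a regular form \textit{new} if no proper subform represents the same integers.
They proved that new regular forms have bounded rank, although there are infinitely many of them in rank four.

It is natural to ask what remains of these theorems when the local-global principle is demanded only for primes.
Forms representing \emph{every} prime are governed by Bhargava's finiteness theorem (see \cite{KKO}), and the diagonal ones were classified in \cite{DW} and \cite{JKKKO}.
That theorem applies to one set of primes at a time, whereas the set of locally represented primes varies with the form.
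We know of no earlier answer to the question, even for ternary forms.
Watson's descent is not available here, because it relies on the representation of multiples of a given prime.
Moreover, the literal analogue of his theorem is false.
For every positive integer $c$, the genus of
\begin{equation} \label{eqexample}
x^2+y^2+4cz^2
\end{equation}
represents no prime congruent to 3 modulo 4, and all other primes are already represented by $x^2+y^2$.

Let $u$ and $v$ be coprime positive integers, and let $P=P(u,v)$ be the set of all primes congruent to $v$ modulo $u$.
We call a form \textit{$P$-regular} if
\begin{enumerate}[(i)]
\item its genus represents infinitely many primes in $P$;
\item none of its exceptions lies in $P$.
\end{enumerate}
For $u=1$ we say \textit{prime-regular}; in this case (i) only says that the form is primitive and of rank at least two.
A $P$-regular form is \textit{minimal} if no proper subform represents the same primes of $P$.

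We prove that, for every $P$, the minimal $P$-regular forms of all ranks fall into finitely many classes (Corollary \ref{corfinite}).
More precisely, suppose that a form satisfies (i) and has exactly $k$ exceptions in $P$.
Then these exceptions are at most $(2u(k+1))^C$, where $C$ is an absolute constant, and the primes of $P$ that the form represents are all represented by a subform generated by vectors of norm at most $(2u(k+1))^C$ (Theorem \ref{thmmain}).
Neither the rank nor the discriminant enters this bound.
We also show that a form which represents the primes of $P$ up to $(2u)^C$ represents all of them (Theorem \ref{thmuniversal}).

For ternary forms, the phenomenon in \eqref{eqexample} is the only obstruction to both of Watson's theorems.
Suppose that a ternary form satisfies (i), and that no binary subform represents all but finitely many of the primes in (i).
If its discriminant $D$ is large, then it has at least $D^{1-\epsilon}$ exceptions in $P$ (Theorem \ref{thmcount}).
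The $P$-regular ternary forms consist of finitely many classes together with finitely many families like \eqref{eqexample}, each built on a binary form of class number one (Theorem \ref{thmternary}).

The main step is to bound the third successive minimum by means of primes that a binary subform misses.
This device goes back to Dickson \cite{Di}, and M. Kim \cite{K} applied it to diagonal forms with primes in residue classes modulo 8.
The use of character sums to bound successive minima is due to Earnest \cite{E1}.
We quote three analytic results.
Two are a lower bound for the number of prime ideals in a ray class \cite{We,TZ} and Duke's theorem on ternary forms \cite{Du}.
The third is the zero-free half-plane for Dirichlet $L$-functions from the recent preprint \cite{OA} (see also \cite{Li}).
All our theorems depend on it, through Lemma \ref{lemclass} only, and Remark \ref{rmkconverse} shows that some information of this kind is unavoidable.
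We do not compute the constants or the finite lists.

We use the language of lattices as in \cite{OM}.
A \textit{lattice} is a positive definite $\z$-lattice $L$ with quadratic map $Q(x)=B(x,x)$ such that $Q(L)\subset \z$.
It need not be primitive.
For a basis $x_1,\dots,x_r$ of $L$ we put
$$
D(L)=\det\left(2B(x_i,x_j)\right),
$$
which is a positive integer.
The number of isometry classes in the genus of $L$ is $h(L)$.
We write
\begin{align*}
G(L)&=\{p\in P : p\in Q(L_q) \ \text{for every prime} \ q\},\\
R(L)&=P\cap Q(L),\qquad E(L)=G(L)\setminus R(L).
\end{align*}
Thus $L$ is $P$-regular if and only if $G(L)$ is infinite and $E(L)$ is empty.
We say that $L$ is of \textit{binary type} if $G(L)\setminus R(M)$ is finite for some binary sublattice $M$ of $L$.
The letters $p,q,\ell$ denote primes, and $\omega(n)$ is the number of prime divisors of $n$.
Constants are absolute unless they carry the subscript $\epsilon$; in particular, they never depend on $u$ or $v$.
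When $\epsilon$ is given, we call a number \textit{large} if it is at least $(2u)^{C_\epsilon}$ for a suitable $C_\epsilon$.
A large number thus exceeds any prescribed power of $u$ and any prescribed constant, provided that these depend only on $\epsilon$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Binary sublattices}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\Delta$ be a positive integer.
Two primes of $P$ not dividing $2\Delta$ are said to lie in the same \textit{$\Delta$-class} if their quotient is a square in $\z_q^{\times}$ for every $q\mid 2\Delta$.
By Dirichlet's theorem, each $\Delta$-class is infinite.
For a binary sublattice $M$ of a lattice $L$, we define
$$
A(L,M)=\{p\in P : p\in Q(L_q) \ \text{for every} \ q\mid 2D(M)\}.
$$
This set contains $G(L)$.
After the divisors of $2D(M)$ are removed, it is a union of $D(M)$-classes.

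\begin{lem} \label{lemlocal}
Let $M$ be a binary sublattice of $L$, and put $\Delta=D(M)$ and $A=A(L,M)$.
\begin{enumerate}[(i)]
\item Every prime in $A$ dividing $2\Delta$ lies in $G(L)$.
\item If $K$ is a ternary sublattice of $L$, then every prime in $A$ not dividing $2D(K)$ lies in $G(L)$.
\item If $L$ is binary, then $A=G(L)$.
\end{enumerate}
In particular, $A\setminus G(L)$ is finite, and $G(L)$ is infinite if and only if $A$ contains a $\Delta$-class.
\end{lem}

\begin{proof}
For $q\nmid 2\Delta$, the lattice $M_q$ is unimodular of rank two, so it represents every unit of $\z_q$ \cite[92:1b]{OM}.
Hence a prime $p\in A$ is represented by $L_q$ for every $q\neq p$, and it lies in $G(L)$ as soon as $p\in Q(L_p)$.
This gives (i).
It also gives (ii), since a ternary unimodular lattice over $\z_p$ with $p$ odd represents all of $\z_p$.

Let $L$ be binary and let $p\in A$ with $p\nmid 2\Delta$, so that $L_p=M_p$ is unimodular.
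The ternary space $\q L\perp \langle -p\rangle$ is isotropic at every place other than $p$, and hence also at $p$ by Hilbert reciprocity.
The nonzero values of an anisotropic unimodular binary form over $\q_p$ have even order, so $L_p$ must be isotropic.
Thus $L_p\simeq \langle 1,-1\rangle$, which represents $p$.
\end{proof}

\begin{lem} \label{lemdichotomy}
With the notation of Lemma \ref{lemlocal}, exactly one of the following holds.
\begin{enumerate}[(i)]
\item Some $\Delta$-class in $A$ is disjoint from $G(M)$, and $G(L)\setminus G(M)$ is infinite.
\item Every prime in $A\setminus G(M)$ divides $2\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $G(M)=A(M,M)$ by Lemma \ref{lemlocal}(iii).
So if $p\in A\setminus G(M)$ does not divide $2\Delta$, then its $\Delta$-class lies in $A$ and is disjoint from $G(M)$.
All but finitely many members of this class lie in $G(L)$.
\end{proof}

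Let $L$ have rank at least two.
Choose $x_1,x_2,\dots\in L$ successively so that $\mu_i=Q(x_i)$ is as small as possible subject to $x_i\notin \q x_1+\cdots+\q x_{i-1}$.
The numbers $\mu_i=\mu_i(L)$ are the successive minima of $L$.
We call $M=\z x_1+\z x_2$ the \textit{binary section} of $L$.
By the reduction theory of binary forms, $M=L\cap \q M$.
If $L$ has rank at least three, then every vector of $L$ of norm less than $\mu_3$ lies in $M$.
Hadamard's inequality and its block form give
\begin{equation} \label{eqhadamard}
D(M)\le 4\mu_1\mu_2 \quad \text{and}\quad D(M+\z y)\le 2Q(y)D(M)\quad (y\in L\setminus M).
\end{equation}

\begin{lem} \label{lempoints}
Let $M$ be the binary section of $L$, let $\Delta=D(M)$, and let $X\ge 1$.
\begin{enumerate}[(i)]
\item The number of integers less than $X$ represented by $M$ is $O(X^{1/2}+X\Delta^{-1/2})$.
\item If $L$ is ternary, then $4\mu_1\mu_2\mu_3\le D(L)\le 2\mu_3\Delta$, and the number of integers less than $X$ represented by $L$ is
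$$
O\left(X^{1/2}+X\Delta^{-1/2}+X^{3/2}D(L)^{-1/2}\right).
$$
\end{enumerate}
\end{lem}

\begin{proof}
The lower bound for $D(L)$ is Minkowski's inequality, and the upper bound follows from \eqref{eqhadamard}.
In a reduced basis, a form of rank at most three is bounded below by an absolute multiple of $\sum \mu_it_i^2$ (see \cite[Chapter 12]{Ca}).
So it has $O\big(\prod_i(1+\sqrt{X/\mu_i})\big)$ vectors of norm less than $X$.
Now expand the product and use $\mu_1\mu_2\ge \Delta/4$ and $\mu_1\mu_2\mu_3\ge D(L)/8$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representations of primes by binary and ternary lattices}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We begin with the three results that we quote.

\begin{lem} \label{lemquote}
There are constants $c_1,c_2\ge 1$ for which the following statements hold.
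\begin{enumerate}[(i)]
\item No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\item Let $F$ be an imaginary quadratic field of discriminant $d_F$, let $m$ be a positive integer, and let $X\ge (m|d_F|)^{c_1}$.
Then every ray class of $F$ modulo $m$ contains at least
$$
\frac{X}{(m|d_F|)^{c_1}\log X}
$$
prime ideals of degree one and of norm less than $X$.
\item A ternary lattice $K$ represents every squarefree integer greater than $c_2D(K)^{337}$ that is represented by its genus.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is \cite[Theorem 1.1]{OA}.
Part (ii) goes back to Weiss \cite{We}; a version with explicit exponents is \cite[Theorem 3.1]{TZ}.
Part (iii) is \cite[Theorem 1]{Du}.
\end{proof}

\begin{lem} \label{lemclass}
Let $\epsilon>0$.
If $X$ is large and $\Delta\le X^3$, then every $\Delta$-class contains at least $X^{1-\epsilon}$ primes less than $X$.
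\end{lem}

\begin{proof}
We may assume that $\epsilon<1/8$.
Put $m=8u\Delta$, and let $H$ be the subgroup of $(\z/m\z)^{\times}$ consisting of the elements that are congruent to 1 modulo $u$ and are squares modulo $8\Delta$.
A $\Delta$-class $\mathcal C$ is the set of all primes in some coset of $H$.
Since $2^{\omega(n)}=n^{o(1)}$ and $X$ is large, the index $I$ of $H$ satisfies
$$
I\le u\cdot 2^{\omega(2\Delta)+1}\le X^{\epsilon/2}.
$$
By Lemma \ref{lemquote}(i) and the functional equation, the nontrivial zeros of a primitive Dirichlet $L$-function have real part between $1/8$ and $7/8$.
So for every character $\chi$ modulo $m$, the explicit formula \cite[Chapters 17 and 19]{Da} gives
$$
\sum_{p<X}\chi(p)\log p=\delta_{\chi}X+O\left(X^{7/8}\log^2(mX)\right),
$$
where $\delta_{\chi}$ is 1 for the principal character and 0 otherwise.
Here $m\le 8X^4$.
By orthogonality of the $I$ characters that are trivial on $H$, we obtain
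$$
\sum_{p\in \mathcal C,\ p<X}\log p=\frac XI+O\left(X^{7/8}\log^2X\right)\ge \frac12X^{1-\epsilon/2}.
$$
Dividing by $\log X$ gives the assertion.
\end{proof}

The next lemma is a quantitative form of an argument of Kaplan and Williams \cite{KW}; see also \cite[Lemmas 3.1 and 3.2]{K}.

\begin{lem} \label{lembinary}
There is a constant $c\ge 1$ with the following property.
Let $M$ be a binary lattice such that $G(M)$ is infinite and $h(M)>1$, and put $\Delta=D(M)$.
If $X\ge (2u\Delta)^c$, then $E(M)$ contains at least
$$
\frac{X}{(2u\Delta)^c\log X}
$$
primes less than $X$.
\end{lem}

\begin{proof}
As $G(M)$ is infinite, $M$ is primitive.
Let $M'$ be a lattice in the genus of $M$ that is not isometric to $M$, and take $p_0\in G(M)$ not dividing $u\Delta$.
By the Chinese remainder theorem, $M'$ represents a positive integer $n\equiv p_0\Mod{u\Delta}$.

Let $\mathcal O$ be the order of discriminant $-\Delta=f^2d_F$ in $F=\q(\sqrt{-\Delta})$, and let $\mathcal O_F$ be the maximal order.
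We recall two facts from \cite[Theorem 7.7 and Propositions 7.20 and 7.22]{Co}.
First, the isometry classes of primitive binary lattices with $D=\Delta$ correspond to the pairs $\{\kappa,\kappa^{-1}\}$ in $\mathrm{Pic}(\mathcal O)$, and the positive integers represented by such a lattice are the norms of the integral ideals in $\kappa$.
Second, for ideals prime to $f$, extension from $\mathcal O$ to $\mathcal O_F$ is a bijection that preserves norms, and the class of $\mathfrak b$ in $\mathrm{Pic}(\mathcal O)$ is determined by the ray class of $\mathfrak b\mathcal O_F$ modulo $f$.

Let $\mathfrak a$ be an ideal of norm $n$ in a class $\kappa$ corresponding to $M'$.
Let $\mathfrak p$ be a prime ideal of degree one in the ray class of $\mathfrak a\mathcal O_F$ modulo $uf$, and suppose that its norm $p$ does not divide $\Delta$.
Then $p\equiv n\equiv v\Mod u$ and $\mathfrak p\cap \mathcal O\in \kappa$.
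Hence $p\in R(M')\subset G(M)$.
The only ideals of $\mathcal O$ of norm $p$ are $\mathfrak p\cap \mathcal O$ and its conjugate, which lie in $\kappa$ and $\kappa^{-1}$.
So $M$ does not represent $p$, that is, $p\in E(M)$.

Each $p$ comes from at most two ideals $\mathfrak p$, and $uf|d_F|\le u\Delta$.
By Lemma \ref{lemquote}(ii), the number of primes $p<X$ obtained in this way is at least
$$
\frac{X}{2(u\Delta)^{c_1}\log X}-\Delta.
$$
Since $X/\log X\ge X^{1/2}$, the lemma holds with $c=2c_1+4$.
\end{proof}

\begin{lem} \label{lemtype}
Suppose that $G(L)$ is infinite and that $G(L)\setminus R(M)$ is finite for a binary sublattice $M$ of $L$.
Then $M$ is primitive, $h(M)=1$, and $D(M)$ is bounded by an absolute constant.
Moreover, every prime in $A(L,M)\setminus R(M)$ divides $2D(M)$.
\end{lem}

\begin{proof}
We have $R(M)\subset G(M)\subset G(L)$.
So $G(M)$ is infinite, $M$ is primitive, and $E(M)$ is finite.
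Lemma \ref{lembinary} shows that $h(M)=1$, and hence $R(M)=G(M)$.
Chowla \cite{Ch} proved that the number of classes in a genus of primitive positive binary forms tends to infinity with the discriminant, so $D(M)$ is bounded.
The last assertion follows from Lemma \ref{lemdichotomy}.
\end{proof}

The following lemma reduces the representation of large primes in any rank to the ternary case.

\begin{lem} \label{lemlarge}
Let $L$ be a lattice of rank at least three with binary section $M$, and let $Y\ge \mu_3(L)$.
Suppose that every $D(M)$-class in $A(L,M)$ contains a prime of $R(L)$ not exceeding $Y$.
Then $L$ has a sublattice, generated by at most $Y+3$ vectors of norm at most $Y$, that represents every prime in $A(L,M)$ greater than $c_2(8Y^3)^{337}$.
\end{lem}

\begin{proof}
For each $D(M)$-class $\mathcal C$ in $A(L,M)$, choose $y_{\mathcal C}\in L$ with $Q(y_{\mathcal C})\in \mathcal C$ and $Q(y_{\mathcal C})\le Y$.
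These vectors have distinct norms, so there are at most $Y$ of them.
We claim that together with $x_1,x_2,x_3$ they generate a suitable sublattice.
Put
$$
K_{\mathcal C}=\begin{cases} M+\z y_{\mathcal C} & \text{if}\ y_{\mathcal C}\notin M,\\ M+\z x_3 & \text{if}\ y_{\mathcal C}\in M.\end{cases}
$$
This is a ternary lattice, and $D(K_{\mathcal C})\le 8Y^3$ by \eqref{eqhadamard}.
As it contains $y_{\mathcal C}$, we have $\mathcal C\subset A(K_{\mathcal C},M)$.

Let $p\in A(L,M)$ be greater than $c_2(8Y^3)^{337}$.
Then $p\nmid 2D(M)$, so $p$ lies in one of the classes $\mathcal C$.
Also $p\nmid 2D(K_{\mathcal C})$, so $p\in G(K_{\mathcal C})$ by Lemma \ref{lemlocal}(ii).
By Lemma \ref{lemquote}(iii), $K_{\mathcal C}$ represents $p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prime-regular quadratic forms of arbitrary rank}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
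In this section we bound the third successive minimum by the number of exceptions in $P$, and deduce the finiteness theorem.

\begin{prop} \label{propthird}
Let $\epsilon>0$.
Let $L$ be a lattice of rank at least three, not of binary type, with $G(L)$ infinite.
If $\mu_3=\mu_3(L)$ is large, then $E(L)$ contains at least $\mu_3^{1-\epsilon}$ primes less than $\mu_3$.
\end{prop}

\begin{proof}
We may assume that $\epsilon<1$.
Put $X=\mu_3$ and $\eta=\epsilon/(4c)$, with $c$ as in Lemma \ref{lembinary}.
Let $M$ be the binary section of $L$, and put $\Delta=D(M)$, $A=A(L,M)$ and $K=M+\z x_3$.
A prime less than $X$ that is represented by $L$ is represented by $M$.
So it suffices to find $X^{1-\epsilon}$ primes less than $X$ in $G(L)\setminus R(M)$.

By \eqref{eqhadamard}, we have $\Delta\le 4X^2\le X^3$ and $D(K)\le 8X^3$.
In particular, $2D(K)$ has $O(\log X)$ prime divisors.
Lemmas \ref{lemlocal}(ii) and \ref{lemclass} now show that every $\Delta$-class $\mathcal C\subset A$ satisfies
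\begin{equation} \label{eqmany}
\left|\{p\in \mathcal C\cap G(L) : p<X\}\right|\ge X^{1-\eta/4}-O(\log X)\ge X^{1-\eta/3}.
\end{equation}
There is at least one such class, because $G(L)$ is infinite.

First, suppose that $\Delta>X^{\eta}$.
By Lemma \ref{lempoints}(i), $M$ represents $O(X^{1-\eta/2})$ integers less than $X$.
So it misses at least half of the primes counted in \eqref{eqmany}, which is enough.

Next, suppose that some $\Delta$-class $\mathcal C\subset A$ is disjoint from $G(M)$.
Then $M$ misses all the primes counted in \eqref{eqmany} for this class.

In the remaining case, $\Delta\le X^{\eta}$, and $G(L)\setminus G(M)$ is finite by Lemma \ref{lemdichotomy}.
Thus $G(M)$ is infinite.
If $h(M)=1$, then $R(M)=G(M)$ and $L$ would be of binary type.
Hence $h(M)>1$.
Since $X$ is large, we have $(2u\Delta)^c\le X^{2c\eta}=X^{\epsilon/2}$.
By Lemma \ref{lembinary}, the set $E(M)\subset G(L)\setminus R(M)$ contains at least $X^{1-\epsilon/2}/\log X\ge X^{1-\epsilon}$ primes less than $X$.
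\end{proof}

\begin{rmk}
The exponent cannot be improved.
By the four square theorem, the lattice $\langle n,n,n,n,n+1,n+2,\dots,2n-1\rangle$ represents exactly those positive integers that are at least $n$.
It therefore represents every prime locally.
For $u=1$ it is not of binary type, its third minimum is $n$, and $E(L)$ is the set of primes less than $n$.
\end{rmk}

\begin{thm} \label{thmmain}
There is an absolute constant $C$ with the following property.
Let $L$ be a lattice of any rank such that $G(L)$ is infinite and $|E(L)|=k<\infty$, and put $W=(2u(k+1))^C$.
\begin{enumerate}[(i)]
\item Every prime in $E(L)$ is at most $W$.
\item There is a sublattice $N$ of $L$, generated by at most $W$ vectors of norm at most $W$, such that $R(N)=R(L)$.
\end{enumerate}
\end{thm}

\begin{proof}
First, suppose that $L$ is of binary type, and let $M$ be as in Lemma \ref{lemtype}.
Every prime in $G(L)\setminus R(M)$ divides the bounded integer $2D(M)$, which gives (i).
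For (ii), take the lattice generated by a reduced basis of $M$ and one vector of norm $p$ for each $p\in R(L)\setminus R(M)$.

Now suppose that $L$ is not of binary type.
Then its rank is at least three, since a unary genus represents at most one prime and a binary lattice with $E(L)$ finite is of binary type.
Put $Z=2u(k+1)$.
Proposition \ref{propthird} with $\epsilon=1/2$ gives $\mu_3\le Z^{C_1}$ for some constant $C_1$.
Let $M$ be the binary section of $L$, let $K=M+\z x_3$, and put $Y=Z^{C_2}$.
We choose the constant $C_2$ so that Lemma \ref{lemclass} applies with $X=Y$ and $\epsilon=1/2$, and so that
$$
Y\ge \max(4,\mu_3)\quad \text{and}\quad Y^{1/2}>k+\log_2(16Y^3).
$$
Then $D(M)\le Y^3$ and $2D(K)\le 16Y^3$.
Each $D(M)$-class in $A(L,M)$ contains at least $Y^{1/2}$ primes less than $Y$.
At most $\log_2(16Y^3)$ of them divide $2D(K)$, and at most $k$ lie in $E(L)$.
The others lie in $R(L)$ by Lemma \ref{lemlocal}(ii).

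Thus Lemma \ref{lemlarge} applies.
It gives a sublattice $N_0$, generated by at most $Y+3$ vectors of norm at most $Y$, that represents every prime in $G(L)$ greater than $W_0=c_2(8Y^3)^{337}$.
In particular, no such prime lies in $E(L)$.
Let $N$ be generated by $N_0$ and one vector of norm $p$ for each $p\in R(L)$ with $p\le W_0$.
Then $R(N)=R(L)$.
Since $Z\ge 2$, we have $W_0+Y+3\le Z^C$ for a suitable constant $C$.
\end{proof}

\begin{cor} \label{corfinite}
Up to isometry, there are only finitely many minimal $P$-regular lattices.
For each $k$, only finitely many sets occur as $R(L)$ when $L$ runs over the lattices with $G(L)$ infinite and $|E(L)|\le k$.
\end{cor}

\begin{proof}
A lattice generated by $y_1,\dots,y_s$ is determined up to isometry by the integer matrix $(2B(y_i,y_j))$.
If all $Q(y_i)$ are at most $W$, then the entries of this matrix are at most $2W$ in absolute value.
So for given $u$ and $k$, the lattices $N$ in Theorem \ref{thmmain}(ii) fall into finitely many isometry classes.
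If $L$ is a minimal $P$-regular lattice, then $N=L$.
\end{proof}

Bhargava's theorem provides a finite test for the representation of all primes in $P$.
The same lemmas give a test of polynomial size.

\begin{thm} \label{thmuniversal}
There is an absolute constant $C$ such that a lattice which represents every prime in $P(u,v)$ up to $(2u)^C$ represents every prime in $P(u,v)$.
\end{thm}

\begin{proof}
The constants $C_1,C_2,C_3$ below do not depend on $C$, which is chosen last and exceeds them.
Let $L$ satisfy the hypothesis.
By Lemma \ref{lemclass} with $\Delta=1$, $L$ represents two distinct primes less than $(2u)^{C_1}$.
Vectors representing them are linearly independent.
So $L$ has a binary section $M$, and $\Delta=D(M)\le 4(2u)^{2C_1}$.
The primes of $P$ dividing $2\Delta$ are covered by the hypothesis.
We may therefore assume that $M$ misses some prime $p\in P$ with $p\nmid 2\Delta$.

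If $p\notin G(M)$, then $M$ misses the whole $\Delta$-class of $p$.
If $p\in G(M)$, then $G(M)$ is infinite and $h(M)>1$.
By Lemma \ref{lemclass} in the first case and Lemma \ref{lembinary} in the second, $M$ misses a prime of $P$ less than $(2u)^{C_2}$.
As $L$ represents this prime, it has rank at least three and $\mu_3\le (2u)^{C_2}$.

By Lemma \ref{lemclass}, there is a number $Y=(2u)^{C_3}\ge \mu_3$ such that every $\Delta$-class contains a prime less than $Y$.
These primes are represented by $L$, so every $\Delta$-class lies in $A(L,M)$.
By Lemma \ref{lemlarge}, $L$ represents every prime of $P$ greater than $c_2(8Y^3)^{337}$.
It remains to take $C$ so that $(2u)^C$ exceeds this bound.
\end{proof}

\begin{rmk} \label{rmkconverse}
Conversely, Corollary \ref{corfinite} for $u=1$ forces the existence of small primes.
Let $m>1$ be odd and squarefree with $r$ binary digits, and let $(a,m)=1$.
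For $0\le i,j<r$, let $a_{ij}$ be the least nonnegative residue of $2^{i+j}a$ modulo $m$, and consider the primitive positive definite form
$$
\sum_{i,j}a_{ij}t_it_j+rm\sum_i t_i^2+m(s_1^2+s_2^2+s_3^2+s_4^2).
$$
It is congruent to $a(\sum 2^it_i)^2$ modulo $m$, so its genus represents only integers congruent to $a$ times a square.
Taking $t_i\in \{0,1\}$, we see that it represents every such integer that is at least $2r^2m$.
In particular, the set of primes that it represents determines $m$, and so the number of its prime exceptions tends to infinity with $m$.
Hence the number of primes less than $2r^2m$ that are congruent to $a$ times a square modulo $m$ tends to infinity with $m$, uniformly in $a$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prime-regular ternary quadratic forms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
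In this section we prove the analogues for primes of Watson's two theorems.
The first says that a ternary lattice has either very few or very many exceptions in $P$.

\begin{thm} \label{thmcount}
Let $\epsilon>0$, and let $L$ be a ternary lattice with $G(L)$ infinite.
Put $D=D(L)$.
\begin{enumerate}[(i)]
\item If $L$ is of binary type, then the primes in $E(L)$ are bounded by an absolute constant.
\item If $L$ is not of binary type and $D\ge (2u)^{C_\epsilon}$, where $C_\epsilon$ is a suitable constant, then $E(L)$ contains at least $D^{1-\epsilon}$ primes less than $D$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is contained in Lemma \ref{lemtype}.
For (ii), we may assume that $\epsilon<1$.
Put $\delta=\epsilon/4$, let $M$ be the binary section of $L$, and let $\Delta=D(M)$.

Suppose that $\Delta\le D^{\delta}$.
Then $\frac12D^{1-\delta}\le \mu_3<D$ by Lemma \ref{lempoints}(ii).
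By Proposition \ref{propthird}, the number of primes in $E(L)$ less than $D$ is at least
$$
\mu_3^{1-\delta}\ge \frac12D^{1-2\delta}\ge D^{1-\epsilon}.
$$

Now suppose that $\Delta>D^{\delta}$, and put $X=D^{1-\delta}$.
By Lemma \ref{lempoints}(ii), $L$ represents $O(XD^{-\delta/2})$ integers less than $X$.
On the other hand, $\Delta\le 4\mu_1\mu_2\le D\le X^3$, and $A(L,M)$ contains a $\Delta$-class.
By Lemma \ref{lemclass} and Lemma \ref{lemlocal}(ii) with $K=L$, the number of primes in $G(L)$ less than $X$ is at least
$$
X^{1-\delta/4}-O(\log D)\ge \frac12XD^{-\delta/4}.
$$
As $D$ is large, at least $\frac14XD^{-\delta/4}\ge D^{1-\epsilon}$ of them lie in $E(L)$.
\end{proof}

Let $g$ be a primitive binary form of discriminant $-\Delta$ whose genus consists of one isometry class.
A \textit{family over $g$} is the set of all positive definite forms
\begin{equation} \label{eqfamily}
g(x,y)+z(\alpha x+\beta y+\gamma z)
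\end{equation}
for which $(\alpha,\beta,\gamma)$ lies in a fixed residue class of $\z^3$ modulo $16\Delta^2$.
We take $g$ to be reduced.
By Chowla's theorem, there are then only finitely many families in all.
We call a family \textit{good} if each of its members is $P$-regular and represents the same primes of $P$ as $g$.

\begin{thm} \label{thmternary}
There is an absolute constant $C$ such that every $P$-regular ternary lattice $L$ with $D(L)>(2u)^C$ is isometric to a member of a good family.
Hence the $P$-regular ternary lattices are, up to isometry, the members of finitely many families and finitely many further lattices.
\end{thm}

\begin{proof}
Let $N$ and $W$ be given by Theorem \ref{thmmain} with $k=0$.
If $N$ has rank three, then $D(L)\le 8W^3$, which we exclude by the choice of $C$.
Since $R(N)$ is infinite, $N$ has rank two.
Put $M=L\cap \q N$ and $\Delta=D(M)$.
Then $R(M)=R(L)=G(L)$.
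By Lemma \ref{lemtype}, $M$ is primitive with $h(M)=1$, and any prime in $A(L,M)\setminus R(M)$ divides $2\Delta$.
But a prime in $A(L,M)$ dividing $2\Delta$ lies in $G(L)$ by Lemma \ref{lemlocal}(i).
Therefore
\begin{equation} \label{eqgood}
A(L,M)=R(M).
\end{equation}

Extending a reduced basis of $M$ to a basis of $L$, we obtain a form $f$ of the shape \eqref{eqfamily}.
Let $f'$ be any member of the same family, and let $L'\supset M$ be its lattice.
Suppose that $q\mid 2\Delta$ and that $f(w)=p$ for some prime $p$ and some $w\in \z_q^3$.
Then $f'(w)\equiv p\Mod{16\Delta^2\z_q}$, so that
$$
f'(w)/p\equiv 1\Mod{4q\z_q}.
$$
This quotient is the square of a unit, and hence $f'$ represents $p$ over $\z_q$.
By symmetry, $A(L',M)=A(L,M)$.
Now \eqref{eqgood} gives
$$
G(L')\subset A(L',M)=R(M)\subset R(L')\subset G(L').
$$
Thus $L'$ is $P$-regular with $R(L')=R(M)$, and the family is good.
\end{proof}

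\begin{rmk}
Since $R(M)=A(M,M)$, condition \eqref{eqgood} involves only the primes dividing $2\Delta$, and it can be checked by congruences.
It always holds when $\alpha,\beta,\gamma$ are divisible by $16\Delta^2$, as one sees by comparing \eqref{eqfamily} with $g$ in the way that $f$ was compared with $f'$.
So there is a good family over every $g$ as above that represents infinitely many primes in $P$.
\end{rmk}

\begin{rmk}
Theorem \ref{thmternary} gives back Watson's finiteness theorem, and Oh's theorem for a full reduced residue class.
Let $L$ be a primitive ternary lattice that has no exception congruent to $v$ modulo $u$, and whose genus represents some such integer.
Then $G(L)$ is infinite by Lemma \ref{lemlocal}, so $L$ is $P$-regular.
Suppose that $D=D(L)$ exceeds a sufficiently high power of $2u$.
Then $L$ has a binary sublattice $M=L\cap \q M$ with $R(M)=R(L)$ and with $\Delta=D(M)$ bounded.
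Apply Lemma \ref{lemclass} to progressions modulo $8u\Delta$.
It provides distinct primes $p,\ell_1,\ell_2<D^{1/4}$, not dividing $2\Delta D$, such that $p\in R(M)$, $\ell_1$ is inert in $\q(\sqrt{-\Delta})$, and $\ell_1\ell_2\equiv 1\Mod{8u\Delta}$.
The integer $p\ell_1\ell_2$ is congruent to $v$ modulo $u$, and it is represented by the genus of $L$ but not by $M$.
As every vector in $L\setminus M$ has norm at least $D/(2\Delta)>D^{3/4}$, it is an exception of $L$, a contradiction.
\end{rmk}

\end{document}
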